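\documentclass{amsart}
\usepackage{amssymb, enumerate}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\asdim}{asdim}
\DeclareMathOperator{\mesh}{mesh}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The N\"obeling--Pontryagin theorem for asymptotic dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dranishnikov asked whether a metric space of asymptotic dimension $n$ can be coarsely embedded into a simply connected non-positively curved manifold of dimension $2n+1$. We answer this question in the negative, and we show that the answer turns positive when non-positive curvature is weakened to uniform contractibility. For every $n\ge1$ we prove that
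\begin{enumerate}
\item[a)] each proper metric space $X$ with $\asdim X\le n$ embeds coarsely into $\R^{2n+1}$ with some uniformly contractible Riemannian metric;
\item[b)] a certain finitely generated metabelian group of asymptotic dimension $n$ embeds coarsely into no $\mathrm{CAT}(0)$ manifold of dimension $2n+1$ and into no uniformly contractible manifold of dimension $2n$.
\end{enumerate}
\end{abstract}
\maketitle

\section{Introduction}

We find the least dimension of a manifold that is needed to receive a coarse copy of a space of asymptotic dimension $n$. For compacta the classical answer, due to N\"obeling and Pontryagin, is $2n+1$. Dranishnikov~\cite{Dr03} embedded every space of bounded geometry with $\asdim\le n$ into a product of $n+1$ locally finite trees, and hence into a Hadamard manifold of dimension $2n+2$. Dranishnikov and Zarichnyi~\cite{DZ} extended the embedding into trees to all proper spaces. Whether $2n+2$ can be lowered to $2n+1$ was asked in \cite[Problem~3]{Dr99} and in \cite[\S10, Problem~7]{Dr00} (we use the numbering of the arXiv versions); see also the introduction of~\cite{DZ}.

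The following theorem settles this problem.

\begin{theorem}\label{thm:main}
Let $n\ge1$.
\begin{enumerate}
\item[a)] For every proper metric space $X$ with $\asdim X\le n$ there is a complete, uniformly contractible Riemannian metric $g$ on $\R^{2n+1}$ such that $X$ embeds coarsely into $(\R^{2n+1},g)$ and $\asdim(\R^{2n+1},g)\le 2n+1$.
\item[b)] There is a finitely generated group $\Gamma_n$ with $\asdim\Gamma_n=n$ that does not embed coarsely into any $\mathrm{CAT}(0)$ manifold of dimension at most $2n+1$, nor into any uniformly contractible manifold of dimension at most $2n$.
\end{enumerate}
\end{theorem}

Thus the optimal dimension is $2n+1$ for uniformly contractible manifolds and $2n+2$ for Hadamard manifolds. The group $\Gamma_1$ is a lamplighter group, and $\Gamma_n$ is finitely presented for $n\ge2$.

Our starting point is the idea of Bell and Nag\'orko~\cite{BN} that a metric space can be recovered from a sequence of nerves of growing scale, joined by contracting barycentric maps, and can be embedded by lifting this sequence one term at a time. They lift into a fixed universal sequence. To prove a) we lift into $\R^{2n+1}$ by general position, and we build the metric of the target along with the lifts. Part b) uses the same picture in the opposite direction. A nerve may be enormous compared with its scale: at scale $\ell$ the group $\Gamma_n$ carries an $n$-dimensional join with exponentially many vertices. A geodesic cone over one of its simplices has polynomial size, so it misses a random simplex. In dimension $2n+1$ this contradicts the van Kampen--Flores theorem.

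The closest earlier obstruction is that of Bestvina, Kapovich and Kleiner~\cite{BKK}. It keeps a product of $n+1$ non-abelian free groups out of uniformly contractible $(2n+1)$-manifolds, but that product has asymptotic dimension $n+1$. By a), no obstruction valid for all such manifolds can answer Dranishnikov's question. Our count is a quantitative form of intrinsic linking \cite{CG,Sk}, in the spirit of the estimates for thick embeddings in~\cite{GG}. A special case of a) is the embedding of the lamplighter group $\Z_2\wr\Z$ into $\mathrm{Sol}$~\cite{HMT}. Prescribing a Riemannian metric by shortening it along curves goes back to Ferry and Okun~\cite{FO}, and uniformly contractible metrics on Euclidean space were built in this way in~\cite{DFW}.

Our methods do not decide the following.

\begin{question}
If $X$ has bounded geometry, can the metric $g$ in a) be chosen to have bounded geometry?
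\end{question}

\begin{question}
Does every proper space with $\asdim\le n$ embed coarsely into a Hadamard manifold of dimension $2n+2$ with sectional curvature at most $-1$?
\end{question}

\section{Preliminaries}

Asymptotic dimension is due to Gromov~\cite{Gr}; the survey~\cite{BD} contains the standard facts about it, among them the finite union theorem $\asdim(A\cup B)\le\max\{\asdim A,\asdim B\}$. Manifolds have no boundary, and $B(x,r)$ is a closed ball. Throughout the paper $n\ge1$ is fixed and
\[
m=2n+1,\qquad \mu=3n+2 .
\]

\begin{definition}
Let $X$ and $Y$ be metric spaces.
\begin{enumerate}
\item $\asdim X\le n$ if for each $r$ there is a uniformly bounded cover of $X$ such that every set of diameter at most $r$ meets at most $n+1$ of its members.
\item A map $f\colon X\to Y$ is a \emph{coarse embedding} if for each $r$ there is $R$ such that $d(x,y)\le r$ implies $d(f(x),f(y))\le R$, and $d(f(x),f(y))\le r$ implies $d(x,y)\le R$.
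\item $Y$ is \emph{uniformly contractible} if for each $r$ there is $R$ such that every ball $B(y,r)$ is null-homotopic in $B(y,R)$.
\end{enumerate}
\end{definition}

Hadamard manifolds are $\mathrm{CAT}(0)$, and $\mathrm{CAT}(0)$ spaces are uniformly contractible. In a $\mathrm{CAT}(0)$ space two geodesics with a common origin, parametrized by $[0,1]$, are never further apart than their endpoints \cite[II.2.2]{BH}.

\subsection{Barycentric maps}

Simplicial complexes are countable and locally finite. We realize a complex $N$ as a set of probability vectors in $\ell_1(N^0)$, where $N^0$ is its vertex set. Two points are at distance less than $2$ exactly when their supports intersect.

Let $\cU$ be a cover of a countable set $X$ by non-empty finite sets, of multiplicity at most $n+1$. Its nerve $N(\cU)$ has dimension at most $n$. For $x\in X$ let $\sigma_\cU(x)$ be the simplex spanned by the members that contain $x$. Every simplex of $N(\cU)$ is a face of one of these. Let $\cV$ be another such cover, and suppose that $\cU$ \emph{star-refines} $\cV$: for each $U\in\cU$, the members of $\cU$ that meet $U$ all lie in a single member of $\cV$. Following~\cite{BN}, the \emph{barycentric map} $p\colon N(\cU)\to N(\cV)$ is affine on simplices and sends a vertex $U$ to the barycenter of the vertices $V\in\cV$ with $U\subset V$. The next lemma is the $\ell_1$ form of their contraction estimate.

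\begin{lemma}\label{lem:bary}
The map $p$ is proper, sends $\sigma_\cU(x)$ into $\sigma_\cV(x)$, and is $\frac{n}{n+1}$-Lipschitz on each simplex.
\end{lemma}
\begin{proof}
A member of $\cV$ contains only finitely many members of $\cU$, so $p$ is proper. The second claim holds because $x\in U\subset V$ implies $x\in V$. Two intersecting members $U,U'$ of $\cU$ lie in a common member of $\cV$, and the corresponding coordinate of both $p(U)$ and $p(U')$ is at least $1/(n+1)$. Hence the image of a simplex has diameter at most $2n/(n+1)$. For $a,b$ in a simplex we can write $a-b=\frac12\|a-b\|_1(a'-b')$ with $a',b'$ in the same simplex, and the last claim follows.
\end{proof}

\subsection{Gauges and Riemannian metrics}

\begin{definition}
A \emph{gauge} is a continuous pseudo-metric $\delta$ on $\R^m$ such that $\delta$-bounded sets are bounded in $\R^m$ and $\delta(x,y)$ is the infimum of the $\delta$-lengths of paths from $x$ to $y$.
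\end{definition}

We shall pass from gauges to a Riemannian metric by means of the following variant of the construction in~\cite{FO}.

\begin{lemma}\label{lem:riem}
Let $\cW$ be a locally finite cover of $\R^m$ by non-empty bounded connected open sets. There is a complete Riemannian metric $g$ on $\R^m$ such that every path of length less than $1/2$ lies in a member of $\cW$ and every member of $\cW$ has diameter at most $30$.
\end{lemma}
\begin{proof}
Take smooth functions $\phi_W\colon\R^m\to[0,1]$, supported in $W\in\cW$, with $\max_W\phi_W=1$ everywhere. Let $g_0$ be the Euclidean metric plus $9\sum_W d\phi_W^2$. It is complete, and each $g_0$-ball of radius $2$ lies in a member of $\cW$.

Choose a closed discrete set $Z$ that meets every $g_0$-ball of radius $1$. For each pair of distinct intersecting members $W,W'$ choose a $g_0$-geodesic segment $s_{WW'}\subset W\cap W'$ of length at most $1$, so that these segments are disjoint from each other and from $Z$. Since $m\ge3$, general position gives pairwise disjoint smooth simple closed curves $A_W\subset W$ with the following properties. Their union $A$ contains $Z$, and each $s_{WW'}$ runs from $A_W$ to $A_{W'}$, is orthogonal to them at its ends, and has no other point in $A$.

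Choose $\rho_W>0$ so that the closed $2\rho_W$-neighborhoods of the curves $A_W$ in the metric $g_0$ are pairwise disjoint tubular neighborhoods, each contained in its $W$. Let $\theta\colon\R^m\to[0,1]$ be a smooth function that vanishes off the $\rho_W$-neighborhoods, equals $1$ near $A$, and is a non-increasing function of the distance to $A_W$ on the neighborhood of $A_W$. If the numbers $\rho_W$ are small enough, the variation of $\theta$ along each $s_{WW'}$ is $2$. Finally, take a Riemannian metric $g_1\le g_0$ in which every $A_W$ has length at most $1$, and put
\[
g=(1-\theta)g_0+d\theta^2+g_1 .
\]

Along a path of $g$-length less than $1/2$ the function $\theta$ varies by less than $1/2$. If $\theta>0$ on the path, then the path stays in one tubular neighborhood. Otherwise $\theta<1/2$ on it, and its $g_0$-length is less than $1$. In both cases it lies in a member of $\cW$. It follows that $g$-bounded sets are bounded, so $g$ is complete.

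The $g$-length of a path is at most twice its $g_0$-length plus the variation of $\theta$. So each $s_{WW'}$ has $g$-length at most $4$; also each $A_W$ has $g$-length at most $1$. Let $x\in W$, and follow a shortest $g_0$-geodesic from $x$ to $A$, ending on $A_{W'}$. It cannot enter the $\rho_{W''}$-neighborhood of another curve $A_{W''}$, since its endpoint would then lie in the $2\rho_{W''}$-neighborhood of that curve. Hence $\theta$ is monotone along it, and its $g$-length is at most $3$. Some member of $\cW$ contains this geodesic, and so meets both $W$ and $W'$. Therefore $d_g(x,A_W)\le3+1+4+1+4=13$, and $W$ has diameter at most $27$.
\end{proof}

\subsection{The van Kampen--Flores theorem}

Let $u_1,u_2,u_3\in\R^2$ be unit vectors with zero sum, and let $Y$ be the union of the three rays that they span. For $a=(a_0,\dots,a_n)\in Y^{n+1}$ put $|a|=\sum_i|a_i|$, and let
\[
C=\{a\in Y^{n+1}\colon |a|\le1\}.
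\]
This is the cone over the join of $n+1$ three-point sets. We say that $a$ has \emph{type} $\alpha\in\{1,2,3\}^{n+1}$ if each $a_i$ lies on the closed ray spanned by $u_{\alpha_i}$. Types $\alpha,\beta$ are \emph{opposite} if $\alpha_i\ne\beta_i$ for every $i$. We need the following form of a classical result (see \cite{Ma,BKK}).

\begin{lemma}\label{lem:vkf}
Let $\Phi$ be a continuous map from $C$ into a contractible $m$-manifold $M$. Then there are $a,b\in C$ of opposite types with $|a|=1$ and $\Phi(a)=\Phi(b)$.
\end{lemma}
\begin{proof}
The six sectors spanned by $u_i$ and $-u_j$, $i\ne j$, tile the plane. Hence $(a,b)\mapsto a-b$ is a positively homogeneous homeomorphism from the set of pairs in $Y^{n+1}$ that admit opposite types onto $\R^{2n+2}$. It identifies the pairs satisfying $\max\{|a|,|b|\}=1$ with the sphere $S^m$, and the interchange of $a$ and $b$ with the antipodal map. If the lemma fails, then $\Phi\times\Phi$ is an equivariant map from $S^m$ to the space $\widetilde Q$ of ordered pairs of distinct points of $M$.

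For $M=\R^m$ this contradicts the Borsuk--Ulam theorem. In general $\widetilde Q$ fibers over $M$ with fiber $M\setminus\{\mathrm{pt}\}$, so $H^i(\widetilde Q;\Z_2)=0$ for $i\ge m$. Let $w$ be the class of the double cover $\widetilde Q\to Q=\widetilde Q/\Z_2$. By the Gysin sequence, multiplication by $w$ is injective on $H^i(Q;\Z_2)$ for $i\ge m$. As $Q$ is a finite-dimensional manifold, $w^m=0$. But $w^m$ pulls back to the non-zero class in $H^m(\R P^m;\Z_2)$.
\end{proof}

\section{Horocyclic products}

\subsection{The groups}

Fix a prime $q>n$. Let $T$ be the $(q+1)$-regular tree with an integer height function $\mathfrak h$, such that each vertex has one parent, of height smaller by one, and $q$ children, of height greater by one. Label the children of each vertex by $1,\dots,q$. The \emph{horocyclic product} of $n+1$ copies of $T$ is the graph whose vertices are the tuples $(x_0,\dots,x_n)$ of vertices of $T$ with $\sum_i\mathfrak h(x_i)=0$. An edge replaces one coordinate by a child and another coordinate by its parent. Bartholdi, Neuhauser and Woess~\cite{BNW} proved that this is a Cayley graph of the group
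\[
\Gamma_n=\mathbb F_q\bigl[t,\,t^{-1},(t+1)^{-1},\dots,(t+n-1)^{-1}\bigr]\rtimes\Z^n ,
\]
where the generators of $\Z^n$ act as multiplication by $t,t+1,\dots,t+n-1$. They also proved that $\Gamma_n$ is finitely presented for $n\ge2$. We identify $\Gamma_n$ with the vertex set of the graph.

The group $\Gamma_n$ contains $\Z^n$, and it maps onto $\Z^n$ with locally finite kernel. Locally finite countable groups have asymptotic dimension zero, and asymptotic dimension is subadditive in extensions of countable groups~\cite{DS}. Hence $\asdim\Gamma_n=n$.

Let $\ell\ge1$, and fix vertices $o_0,\dots,o_n$ of $T$ with $\sum_i\mathfrak h(o_i)=-\ell$. Put
\[
\Omega=\{1,\dots,q\}^\ell,\qquad
\Sigma=\Bigl\{s\in\Z_{\ge0}^{n+1}\colon\sum_i s_i=\ell\Bigr\}.
\]
For $\omega=(\omega_0,\dots,\omega_n)\in\Omega^{n+1}$ and $s\in\Sigma$, let $x(\omega,s)\in\Gamma_n$ be the tuple whose $i$th entry is the descendant of $o_i$ reached by reading the first $s_i$ letters of $\omega_i$. So each $\omega$ gives a discrete $n$-simplex of side $\ell$, and these simplices fit together as in the join of $n+1$ copies of $\Omega$.

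\begin{lemma}\label{lem:join}
The points $x(\omega,s)$ have the following properties.
\begin{enumerate}
\item If $s_i=0$, then $x(\omega,s)$ does not depend on $\omega_i$.
\item $d(x(\omega,s),x(\omega,s'))\le\frac12\|s-s'\|_1$.
\item All of them lie within distance $2\ell$ of a single vertex $x_*$.
\item If $s$ is fixed and $\omega$ is uniformly random, then $x(\omega,s)$ is uniformly distributed on a set of $q^\ell$ vertices.
\end{enumerate}
\end{lemma}
\begin{proof}
Claims (1) and (4) are immediate. Moving one unit from one coordinate of $s$ to another moves $x(\omega,s)$ along an edge, which gives (2). For (3), fix $\omega^*$ and let $x_*=x(\omega^*,\ell e_1)$, where $e_0,\dots,e_n$ is the standard basis. Given $\omega$, let $\omega'$ agree with $\omega$ in position $0$ and with $\omega^*$ in position $1$. Then $x(\omega,s)$ is within $\ell$ of $x(\omega,\ell e_0)=x(\omega',\ell e_0)$, which is within $\ell$ of $x(\omega',\ell e_1)=x_*$.
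\end{proof}

\subsection{Non-embedding theorem}

We can now prove part b) of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:nonembed}
There is no coarse embedding of $\Gamma_n$ into
\begin{enumerate}
\item a $\mathrm{CAT}(0)$ manifold of dimension at most $2n+1$, or
\item a uniformly contractible manifold of dimension at most $2n$.
\end{enumerate}
\end{theorem}
\begin{proof}
Suppose that $f\colon\Gamma_n\to M$ is a coarse embedding into such a manifold. After multiplying $M$ by a Euclidean space we may assume that its dimension is $2n+1$ in case (1) and $2n$ in case (2). The map $f$ is $\lambda$-Lipschitz for some $\lambda$.

Let $P$ be the complex whose simplices are the subsets of $\Gamma_n$ of diameter at most $n$. It is finite-dimensional, and $M$ is uniformly contractible. So by induction over skeleta $f$ extends to a continuous map $\hat f\colon P\to M$ under which the images of simplices have diameter at most some constant $R$. Since $f$ is a coarse embedding of a graph of bounded degree, there is $\kappa$ such that the preimage under $f$ of any ball of radius $2R+1$ has at most $\kappa$ elements. The constants $\lambda,R,\kappa$ do not depend on $\ell$, which we choose so large that
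\begin{equation}\label{eq:ell}
6^{n+1}\,(\ell+1)^{2n}\,(2\lambda\ell+1)\,\kappa\,q^{-\ell}<1 .
\end{equation}

Let $\Delta\subset\R^{n+1}$ be the standard $n$-simplex. For $a\in\Delta$ and $s\in\Sigma$ put $\psi_s(a)=\prod_i\max\{0,1-|s_i-\ell a_i|\}$. Rounding each $\ell a_i$ up or down so as to keep the sum shows that $\psi_s(a)>0$ for some $s$. Any two such $s$ differ by at most $1$ in each coordinate. By Lemma~\ref{lem:join}(2) the corresponding vertices $x(\omega,s)$ span a simplex of $P$, and we may define a continuous map $f_\omega\colon\Delta\to M$ by
\[
f_\omega(a)=\hat f\left(\frac{\sum_s\psi_s(a)\,x(\omega,s)}{\sum_s\psi_s(a)}\right).
\]
Every point of $f_\omega(\Delta)$ is within $R$ of some $f(x(\omega,s))$. If $a_i=0$, then $\psi_s(a)>0$ forces $s_i=0$, so $f_\omega(a)$ does not depend on $\omega_i$.

We define sets $E_\omega$ and $Z_\omega$ in $M$. In case (1), let $E_\omega$ be the union of the geodesics from $f(x_*)$ to the points of $f_\omega(\Delta)$. Let $Z_\omega$ consist of the points at integer distance from $f(x_*)$ on the geodesics from $f(x_*)$ to the points $f(x(\omega,s))$, $s\in\Sigma$. These geodesics have length at most $2\lambda\ell$. In case (2), let $E_\omega=f_\omega(\Delta)$ and $Z_\omega=\{f(x(\omega,s))\colon s\in\Sigma\}$. In both cases, using the convexity of the metric in the first,
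\[
E_\omega\subset\bigcup_{z\in Z_\omega}B(z,R+1),\qquad \#Z_\omega\le(\ell+1)^n(2\lambda\ell+1).
\]
If $f_{\omega'}(\Delta)$ meets $E_\omega$, then $f(x(\omega',s))\in B(z,2R+1)$ for some $s\in\Sigma$ and $z\in Z_\omega$. By Lemma~\ref{lem:join}(4), for fixed $\omega$ and uniformly random $\omega'$ this happens with probability at most
\begin{equation}\label{eq:prob}
(\ell+1)^{2n}(2\lambda\ell+1)\,\kappa\,q^{-\ell}.
\end{equation}

Choose independent uniformly random words $w_i^1,w_i^2,w_i^3\in\Omega$ for $0\le i\le n$. For a type $\alpha$ let $\omega^\alpha=(w_0^{\alpha_0},\dots,w_n^{\alpha_n})$. If $\alpha$ and $\beta$ are opposite, then $\omega^\alpha$ and $\omega^\beta$ are independent. There are $6^{n+1}$ ordered pairs of opposite types. By \eqref{eq:ell} and \eqref{eq:prob} we can fix the words so that
\begin{equation}\label{eq:miss}
f_{\omega^\alpha}(\Delta)\cap E_{\omega^\beta}=\emptyset\quad\text{whenever $\alpha$ and $\beta$ are opposite.}
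\end{equation}

For $a\in C$ of type $\alpha$ with $|a|=1$ put $\Phi_0(a)=f_{\omega^\alpha}(|a_0|,\dots,|a_n|)$. The type of $a$ is ambiguous only in positions where $a_i=0$, so $\Phi_0$ is well defined and continuous.

In case (1), extend $\Phi_0$ to $\Phi\colon C\to M$ by letting $t\mapsto\Phi(ta)$, $t\in[0,1]$, be the geodesic from $f(x_*)$ to $\Phi_0(a)$. A point of type $\beta$ is then mapped into $E_{\omega^\beta}$, and \eqref{eq:miss} contradicts Lemma~\ref{lem:vkf}.

In case (2), $M$ is contractible. Extend $\Phi_0$ continuously over $C$ and put $\Phi(a)=(\Phi_0(a),|a|)\in M\times\R$. The points $a,b$ given by Lemma~\ref{lem:vkf} satisfy $|a|=|b|=1$ and $\Phi_0(a)=\Phi_0(b)$, which again contradicts \eqref{eq:miss}.
\end{proof}

\section{Sequences of nerves}

From now on $X$ is a non-empty proper metric space with $\asdim X\le n$. A maximal $1$-separated subset of $X$ is coarsely equivalent to $X$, so we may assume that all balls in $X$ are finite.

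General position refines a coarse picture to a finer one, but the large-scale structure of $X$ has no coarsest level to start from. In~\cite{BN} this difficulty is met by collapsing large balls around a base point. We use instead covers whose scale grows slowly with the distance from a base point. The first of them is arbitrarily coarse near infinity, and each of the others is finer than its predecessor.

\subsection{Covers of varying scale}

\begin{lemma}\label{lem:covers}
There are a non-decreasing unbounded sequence $(r_k)_{k\in\Z}$ of non-negative numbers, a function $h\colon X\to\Z_{\ge0}$ with finite sublevel sets, and covers $\cU_j$ of $X$, $j\ge0$, of multiplicity at most $n+1$, such that for all $x$ and $j$:
\begin{enumerate}
\item $B(x,r_{h(x)-j-3})$ lies in a member of $\cU_j$;
\item every member of $\cU_j$ containing $x$ lies in $B(x,r_{h(x)-j+2})$, and $|h-h(x)|\le1$ on it;
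\item $\cU_{j+7}$ star-refines $\cU_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first choose numbers $r_k$ and uniformly bounded partitions $\cP_k$ of $X$ such that $\cP_k$ refines $\cP_{k+1}$, each ball of radius $r_k$ meets at most $n+1$ members of $\cP_k$, and
\[
r_{k+1}\ge4(r_k+\mesh\cP_k).
\]
For $k\le0$ take $r_k=0$ and the partition into points. Given $\cP_k$ with $k\ge0$, choose $r_{k+1}\ge1$ as required, and take a uniformly bounded cover such that each ball of radius $r_{k+1}+\mesh\cP_k$ meets at most $n+1$ of its members. Assign to each member of $\cP_k$ a member of this cover that it meets. Merging the members with the same assignment gives $\cP_{k+1}$.

Fix $x_0\in X$ and numbers $0=a_0<a_1<\cdots$ with $a_{i+1}-a_i>r_{i+3}$. Let $h(x)=i$ when $a_i\le d(x_0,x)<a_{i+1}$. Then
\begin{equation}\label{eq:slow}
d(x,y)\le r_{h(x)+2}\quad\Longrightarrow\quad|h(x)-h(y)|\le1 .
\end{equation}

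Fix $j\ge0$. Write $P_k(x)$ for the member of $\cP_k$ that contains $x$, and let $k(x)$ be the largest $k$ such that $h\ge k+j$ on $P_k(x)$. By \eqref{eq:slow},
\[
h(x)-j-1\le k(x)\le h(x)-j .
\]
By maximality the function $k$ is constant on $P_{k(x)}(x)$, so these sets form a partition $\cQ$ of $X$. Let $\cU_j$ consist of the sets
\[
U_Q=\{x\in X\colon d(x,Q)\le r_{h(x)-j-2}\},\qquad Q\in\cQ .
\]

Put $i=h(x)-j$. On $B(x,r_{i-2})$ we have $h\ge h(x)-1$, and so $k\ge i-2$. Thus each member of $\cQ$ that meets this ball is a union of members of $\cP_{i-2}$. There are at most $n+1$ such members of $\cQ$, which bounds the multiplicity. If $x\in Q$, then $B(x,r_{i-3})\subset U_Q$ by \eqref{eq:slow}. This proves (1).

Let $x,y\in U_Q$, and let $x',y'$ be points of $Q$ nearest to them. Then $d(x,x')\le r_{i-2}$ and $h(x')\le h(x)+1$. Hence $k(x')\le i+1$ and $d(x',y')\le r_{i+2}/4$. So $d(x,y')\le r_{i+2}/2$. Applying \eqref{eq:slow} at $x$ and at $y$ gives $h(y)\le h(y')+1\le h(x)+2$. Therefore $d(y,y')\le r_i$ and $d(x,y)\le r_{i+2}$. Together with \eqref{eq:slow} this proves (2).

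By (2), if $x\in U\in\cU_{j+7}$, then all members of $\cU_{j+7}$ that meet $U$ lie within distance $r_{i-5}+r_{i-4}\le r_{i-3}$ of $x$. So (3) follows from (1).
\end{proof}

\subsection{Threads}

\begin{theorem}\label{thm:nerves}
Let $\gamma>0$. There are a function $H\colon X\to[0,\infty)$ with finite sublevel sets, covers $\cV_j$ of $X$ by finite sets with nerves $N_j$ of dimension at most $n$, proper maps $p_j\colon N_{j+1}\to N_j$, and functions $\varphi_j\colon X\to N_j$, $j\ge0$, with the following properties.
\begin{enumerate}
\item Each simplex of $N_{j+1}$ is mapped by $p_j$ onto a set of diameter at most $\gamma$ inside a simplex of $N_j$.
\item $\varphi_j(x)\in\sigma_{\cV_j}(x)$ and $p_j\varphi_{j+1}=\varphi_j$.
\item $H$ varies by at most $1/7$ on each member of $\cV_0$.
\item For each $r$ there is $k$ such that, if $d(x,y)\le r$ and $j\le H(x)-k$, then $x$ and $y$ lie in a common member of $\cV_j$.
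\item For each $k$ there is $R$ such that, if $j\ge H(x)-k$, then each member of $\cV_j$ containing $x$ lies in $B(x,R)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Choose $t\ge1$ with $2(\frac n{n+1})^t\le\gamma$. Let $\cV_j=\cU_{7tj}$ and $H=h/(7t)$. Let $p_j$ be the composition of the $t$ barycentric maps that lead from $N(\cU_{7t(j+1)})$ to $N(\cU_{7tj})$ in steps of $7$. Lemma~\ref{lem:bary} gives (1) and properness, and Lemma~\ref{lem:covers} gives (3), (4) and (5). For each $x$ the simplices $\sigma_{\cV_j}(x)$ form an inverse sequence of non-empty compact sets. We let $(\varphi_j(x))_j$ be a thread of this sequence, that is, we take a canonical function in the sense of~\cite{BN}.
\end{proof}

\section{Construction of uniformly contractible manifolds}

Put
\[
\eta=\frac1{10\mu},\qquad\eps=\frac\eta{14},\qquad\Lambda=\frac{10\mu}\eps .
\]
The next theorem takes the place of the lifting property of~\cite{BN}. It is essential that its constants do not depend on $N$, $f$ or $\delta$.

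\begin{theorem}\label{thm:refine}
Let $\delta$ be a gauge, let $N$ be a complex of dimension at most $n$, and let $f\colon N\to\R^m$ be a proper continuous map under which each simplex has image of $\delta$-diameter at most $\eps$. Then there are a proper continuous map $f'\colon N\to\R^m$, a gauge $\delta'$ and a locally finite open cover $\cO$ of $\R^m$ such that:
\begin{enumerate}
\item $\delta(f(a),f'(a))\le\eps$ for all $a\in N$;
\item $\delta'(f'(a),f'(b))\ge\mu\|a-b\|_1$, with equality if $a$ and $b$ lie in a common simplex;
\item the members of $\cO$ are contractible and have $\delta$-diameter at most $\eta$, and each open $\delta'$-ball of radius $1$ lies in one of them;
\item $\delta\le\eta(\delta'+1)$ and $\delta'+1\le\Lambda(\delta+1)$;
\item there is a partition of $\R^m$ refining $\cO$ such that every set of $\delta'$-diameter less than $1/\mu$ meets at most $m+1$ of its members.
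\end{enumerate}
\end{theorem}

We prove Theorem~\ref{thm:refine} in the last subsection. First we deduce part a) of Theorem~\ref{thm:main} from it.

\subsection{The metric and the embedding}

Apply Theorem~\ref{thm:nerves} with $\gamma=\eps/\mu$. Let $\delta_0$ be the Euclidean metric. For each $V\in\cV_0$ pick $x_V\in V$, and let $f_0\colon N_0\to\R^m$ be affine on simplices with $f_0(V)=(H(x_V),0,\dots,0)$. This map is proper, and it is $\mu$-Lipschitz on simplices by Theorem~\ref{thm:nerves}(3).

Suppose that we have a gauge $\delta_j$ and a proper map $f_j\colon N_j\to\R^m$ that is $\mu$-Lipschitz on simplices with respect to $\delta_j$. Then Theorem~\ref{thm:refine} applies to $\delta_j$ and $f_jp_j\colon N_{j+1}\to\R^m$. It gives $f_{j+1}$, $\delta_{j+1}$ and $\cO_{j+1}$, and by (2) the induction continues. Iterating (4), we obtain for $i<j$
\begin{equation}\label{eq:contract}
\delta_i\le\eta^{j-i}\delta_j+2\eta,\qquad
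\delta_j+1\le\Lambda^{j-i}(\delta_i+1),\qquad
\delta_j(x,y)\le1\ \Rightarrow\ \delta_i(x,y)\le2\eta .
\end{equation}
In particular, the members of $\cO_j$ have $\delta_i$-diameter at most $2\eta$ for all $i<j$.

Let $x\in X$ and $y_j=f_j\varphi_j(x)$. Since $p_j\varphi_{j+1}=\varphi_j$, we have $\delta_j(y_j,y_{j+1})\le\eps$. As $\eps+\eta(2\eta+1)\le2\eta$, downward induction on $j$ gives $\delta_j(y_j,y_i)\le2\eta$ whenever $j\le i$. So the sequence $(y_i)$ is bounded. Let $F(x)$ be one of its accumulation points. By the continuity of the gauges,
\begin{equation}\label{eq:F}
\delta_j\bigl(F(x),f_j\varphi_j(x)\bigr)\le2\eta\qquad\text{for all }j\ge0 .
\end{equation}
For $y\in\R^m$ let $\nu(y)=\lfloor|y|\rfloor+1$, and let $S_j=\nu^{-1}(j)$, $j\ge1$, be the corresponding spherical shells. The case $j=0$ of \eqref{eq:F} and Theorem~\ref{thm:nerves}(3) give
\begin{equation}\label{eq:height}
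|\nu(F(x))-H(x)|\le2 .
\end{equation}

Let $\cW$ consist of the members of $\cO_j$ that meet $S_j$, over all $j\ge1$. These are connected open sets of Euclidean diameter at most $2\eta$, and they form a locally finite cover of $\R^m$. Let $g$ be the metric that Lemma~\ref{lem:riem} associates with $\cW$. The following lemma says that large $g$-scales near $x$ are measured by the gauges $\delta_{\nu(x)-k}$.

\begin{lemma}\label{lem:compare}
\mbox{}
\begin{enumerate}
\item[(A)] For each $r$ there is $k$ such that $d_g(x,y)\le r$ and $0\le j\le\nu(x)-k$ imply $\delta_j(x,y)\le3\eta$.
\item[(B)] For each $k\ge0$ and $r$ there is $R$ such that $j\ge\max\{0,\nu(x)-k\}$ and $\delta_j(x,y)\le r$ imply $d_g(x,y)\le R$.
\end{enumerate}
\end{lemma}
\begin{proof}
(A) By Lemma~\ref{lem:riem}, the points $x$ and $y$ are joined by a chain of $c=\lfloor2r\rfloor+1$ members of $\cW$. These lie within Euclidean distance $c$ of $x$, so each belongs to some $\cO_i$ with $i\ge\nu(x)-c$. Hence $\delta_{\nu(x)-c-1}(x,y)\le2\eta c$, provided that the index is non-negative. Choose $l\ge1$ with $2c\eta^l\le1$. By \eqref{eq:contract} we may take $k=c+1+l$.

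(B) Let $J=\nu(x)+1$. By \eqref{eq:contract} we have $\delta_J(x,y)<D$ for an integer $D$ that depends only on $k$ and $r$. Take a path from $x$ to $y$ of $\delta_J$-length less than $D$. Its Euclidean diameter is at most $\eta^JD+2\eta$.

Suppose that $\eta^JD+2\eta<1$. Then $\nu\le J$ along the path. Cut it into $D$ pieces of $\delta_J$-length less than $1$. If $z,z'$ are the ends of a piece, then $\delta_{\nu(z)}(z,z')<1$ by \eqref{eq:contract}. So $z$ and $z'$ lie in a common member of $\cO_{\nu(z)}$, and this member belongs to $\cW$. Hence $d_g(x,y)\le30D$.

Otherwise $J$ is bounded in terms of $D$, and $|x-y|\le D+1$. Then $x$ and $y$ lie in a compact set that depends only on $D$.
\end{proof}

\begin{theorem}\label{thm:embed}
The manifold $M=(\R^m,g)$ is uniformly contractible, $\asdim M\le m$, and $F\colon X\to M$ is a coarse embedding.
\end{theorem}
\begin{proof}
Fix $r>0$, and let $k$ be given by (A).

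\emph{Uniform contractibility.} Let $x\in M$ and $j=\nu(x)-k$. If $j\ge1$, then the $g$-ball $B(x,r)$ lies in the open unit $\delta_j$-ball about $x$, and so in a contractible set $O\in\cO_j$. This set has $\delta_{j-1}$-diameter at most $\eta$. By (B) it lies in $B(x,R)$, where $R$ depends only on $r$. The remaining points $x$ form a bounded set. All their $r$-balls lie in one Euclidean ball, which is contractible and has finite $g$-diameter.

\emph{Asymptotic dimension.} For $j>k$ partition the shell $S_j$ by intersecting it with the partition that Theorem~\ref{thm:refine}(5) provides for $\delta_{j-k}$. The pieces have $\delta_{j-k-1}$-diameter at most $\eta$, so by (B) their $g$-diameters are bounded independently of $j$. A subset of $S_j$ of $g$-diameter at most $r$ has $\delta_{j-k}$-diameter at most $3\eta<1/\mu$, and so meets at most $m+1$ pieces. By (A), a set of $g$-diameter at most $r$ that meets $S_j$ has Euclidean diameter less than $1$, so it meets no other shell of the same parity. We use $S_1\cup\dots\cup S_k$ as one further piece. Since $r$ is arbitrary, the union of the even shells and the union of the odd shells both have asymptotic dimension at most $m$. The finite union theorem gives $\asdim M\le m$.

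\emph{Coarse embedding.} Let $x,y\in X$ satisfy $d_g(F(x),F(y))\le r$, and put $j=\nu(F(x))-k$. If $j\ge1$, then (A) and \eqref{eq:F} give
\[
\delta_j\bigl(f_j\varphi_j(x),f_j\varphi_j(y)\bigr)\le7\eta<2\mu .
\]
By Theorem~\ref{thm:refine}(2) the supports of $\varphi_j(x)$ and $\varphi_j(y)$ intersect, so $x$ and $y$ lie in a common member of $\cV_j$. By \eqref{eq:height} we have $j\ge H(x)-k-2$, and Theorem~\ref{thm:nerves}(5) bounds $d(x,y)$ in terms of $r$. If $j<1$, then $F(x)$ and $F(y)$ lie in a compact set that depends only on $r$. By \eqref{eq:height}, $x$ and $y$ lie in a finite set that depends only on $r$.

Conversely, let $d(x,y)\le r$. Take an integer $k'\ge0$ as in Theorem~\ref{thm:nerves}(4), and put $j=\lfloor H(x)\rfloor-k'$. If $j\ge0$, then the simplices $\sigma_{\cV_j}(x)$ and $\sigma_{\cV_j}(y)$ share a vertex. As $f_j$ is $\mu$-Lipschitz on simplices, \eqref{eq:F} gives $\delta_j(F(x),F(y))\le4\mu+1$. By \eqref{eq:height} we have $j\ge\nu(F(x))-k'-3$, so (B) bounds $d_g(F(x),F(y))$ in terms of $r$. If $j<0$, then $x$ and $y$ again lie in a finite set that depends only on $r$.
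\end{proof}

\subsection{Refining a gauge}

We obtain $\delta'$ by pulling back path length under a piecewise linear partition of unity. This partition of unity restricts to the barycentric coordinates on an embedded copy of $N$, and it is constant on certain trees, which keep $\delta'$-diameters bounded.

\begin{proof}[Proof of Theorem~\ref{thm:refine}]
\emph{General position.} Choose a locally finite rectilinear triangulation $K_0$ of $\R^m$ whose simplices have $\delta$-diameter at most $\eps$. We call its closed $m$-simplices \emph{blocks}. Let $G$ be the graph whose vertices are the blocks, in which two distinct blocks are adjacent if their $\delta$-distance is at most $\eps$. Extend $f$ to the disjoint union $L=N\sqcup G$ by sending each vertex of $G$ to the barycenter of its block and each edge to a path of $\delta$-length at most $4\eps$. Since $\delta$-bounded sets are bounded, $G$ is locally finite and the extended map is proper.

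We have $\dim L\le n$ and $m=2n+1$. By general position~\cite{RS}, there is a proper piecewise linear embedding $f'\colon L\to\R^m$ with $\delta(f(a),f'(a))\le\eps$ for all $a\in L$, which sends each vertex of $G$ into its block. Its restriction to $N$ satisfies (1). The image under $f'$ of any simplex of $L$ has $\delta$-diameter at most $6\eps$.

Let $K_1$ be a subdivision of $K_0$ in which the image of each simplex of $L$ is a subcomplex and $(f')^{-1}$ is affine on each simplex of $f'(L)$. After finitely many barycentric subdivisions we may also assume that $f'(L)$ is a full subcomplex of $K_1$, and that each of its simplices corresponds to a subset of $L$ of diameter at most $1/(2n+2)$. Let $K_2$ be the barycentric subdivision of $K_1$. Its simplices correspond to flags in $K_1$.

For each block $B$ choose a spanning tree of the dual graph of the triangulation $K_1|_B$. Realize it as a subcomplex $T_B$ of $K_2$, whose vertices are the barycenters of all $m$-simplices of $K_1$ in $B$ and of the $(m-1)$-simplices dual to the edges of the tree. Then $T_B$ is a full subcomplex of $K_2$, it is a tree, and it lies in the interior of $B$. It misses $f'(L)$ because $n\le m-2$. We call a vertex of $K_2$ \emph{free} if it lies neither in $f'(L)$ nor in any $T_B$.

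\emph{The gauge.} Let $I$ be the disjoint union of $L^0$, the set of blocks and the set of free vertices. Define $\pi\colon\R^m\to\ell_1(I)$ to be affine on the simplices of $K_2$, with the following values at vertices:
\[
\pi(u)=\begin{cases}
(f')^{-1}(u)\in L\subset\ell_1(L^0)&\text{if }u\in f'(L),\\
e_B&\text{if }u\in T_B,\\
e_u&\text{if $u$ is free.}
\end{cases}
\]
Here $e_B$ and $e_u$ are basis vectors; the index $B$ is distinct from the vertex of $G$ that represents the same block. The composition $\pi f'$ is the identity of $L$. In a simplex of $K_2$, the vertices that belong to $f'(L)$ lie in the image of a single simplex of $L$. So each probability vector $\pi(x)$ has at most $m+n+1=\mu$ non-zero coordinates, and one of them is at least $1/\mu$.

Let $\delta'(x,y)$ be $\mu$ times the infimum of the lengths of the images under $\pi$ of piecewise linear paths from $x$ to $y$. This is a continuous length pseudo-metric, and
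\begin{equation}\label{eq:lower}
\delta'(x,y)\ge\mu\|\pi(x)-\pi(y)\|_1 .
\end{equation}
Since $\pi f'$ is the identity, (2) follows, for all of $L$. Let $\cO$ be the locally finite open cover by the sets $O_i=\{x\colon\pi_i(x)>0\}$, $i\in I$.

\emph{Proof of} (3). If $\pi_i(x)\ge1/\mu$, then by \eqref{eq:lower} the open unit $\delta'$-ball about $x$ lies in $O_i$. The set $O_i$ is the union of the open stars in $K_2$ of the vertices at which $\pi_i>0$. Hence it deformation retracts onto the full subcomplex spanned by these vertices. For a free vertex this subcomplex is a point, and $O_i$ has $\delta$-diameter at most $2\eps$. For a block $B$ it is the tree $T_B$, and $O_B$ lies in the interior of $B$.

For $v\in L^0$ the subcomplex lies in $f'(L)$, which is full in $K_2$. It is therefore also a deformation retract of $O_v\cap f'(L)$. This last set is the image of the open star of $v$ in $L$, so it is contractible and has $\delta$-diameter at most $12\eps$. Each point of $O_v$ is within $\delta$-distance $\eps$ of it. Thus $O_v$ is contractible and has $\delta$-diameter at most $14\eps=\eta$.

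\emph{Proof of} (4). Two points $x,y$ can be joined by a path made of $\lfloor\delta'(x,y)\rfloor+1$ pieces of $\delta'$-length less than $1$. So (3) gives the first inequality. In particular $\delta'$-bounded sets are bounded, and $\delta'$ is a gauge.

Each point of a block $B$ lies in a simplex of $K_2$ that has a vertex in $T_B$, and so is within $\delta'$-distance $2\mu$ of $T_B$. Since $\pi$ is constant on the connected set $T_B$, the block has $\delta'$-diameter at most $4\mu$. If $\delta(x,y)\le\eps$, then blocks containing $x$ and $y$ are equal or adjacent in $G$. The image of an edge of $G$ has $\delta'$-length $2\mu$, so $\delta'(x,y)\le10\mu$. Cutting a nearly shortest $\delta$-path into pieces, we get $\delta'\le10\mu(\delta/\eps+1)$ everywhere. This implies the second inequality.

\emph{Proof of} (5). For each vertex $w$ of $K_1$ in $f'(L)$ fix $v(w)\in L^0$ with $\pi_{v(w)}(w)\ge1/(n+1)$. We give each $x\in\R^m$ a color $c(x)\in I$. Choose $i$ with $\pi_i(x)\ge1/\mu$. If $i\notin L^0$, let $c(x)=i$. If $i\in L^0$, consider the flag that corresponds to the smallest simplex of $K_2$ containing $x$. Let $\tau(x)$ be the largest member of this flag that lies in $f'(L)$, and let $c(x)=v(w)$ for some vertex $w$ of $\tau(x)$. In this case $\pi_{c(x)}\ge1/(2n+2)\ge1/\mu$ on $\tau(x)$, and the barycenters of faces of $\tau(x)$ carry at least $1/\mu$ of the weight of $x$. So in all cases $\pi_{c(x)}(x)\ge1/\mu^2$. In particular the color classes refine $\cO$.

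Let $A$ be a non-empty set of $\delta'$-diameter less than $1/\mu$. By \eqref{eq:lower}, $A\subset O_c$ for every color $c$ that occurs in $A$. Hence at most $n+1$ of these colors belong to $L^0$, and at most one is a block. If none is a free vertex, there are at most $n+2\le m+1$ colors.

Otherwise, among the free vertices that occur as colors take the barycenter of a simplex $\sigma\in K_1$ of least dimension $p$. Note that $p\le m-1$. The flag of any point of $A$ contains a simplex for each free color. If a block occurs as a color, the flag contains in addition a simplex of dimension at least $m-1$. These simplices have distinct dimensions between $p$ and $m$, so at most $m-p+1$ colors lie outside $L^0$. If $x\in A$ has a color in $L^0$, then $\tau(x)$ and $\sigma$ belong to the same flag. Since $\sigma$ is not in $f'(L)$, the simplex $\tau(x)$ is a face of $\sigma$. By fullness, $\sigma$ has at most $p$ vertices in $f'(L)$. So at most $p$ colors lie in $L^0$, and there are at most $m+1$ colors in all.
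\end{proof}

Theorems~\ref{thm:nonembed} and~\ref{thm:embed} together prove Theorem~\ref{thm:main}.

\begin{remark}
The proof of Theorem~\ref{thm:nonembed} uses only that $f$ is Lipschitz and that the preimages of balls of any fixed radius have bounded cardinality. It therefore excludes all maps with these two properties, whether or not they are coarse embeddings.
\end{remark}

\end{document}
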